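\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}
\usepackage[utf8]{inputenc}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cantor}{2^{\NN}}
\newcommand{\baire}{\NN^{\NN}}
\newcommand{\PM}{\mathbf{PM}}
\newcommand{\UM}{\mathbf{UM}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\nonM}{\mathrm{non}(\mathcal M)}
\newcommand{\covM}{\mathrm{cov}(\mathcal M)}
\newcommand{\covN}{\mathrm{cov}(\mathcal N)}
\newcommand{\PP}{\mathscr P}
\newcommand{\UU}{\mathscr U}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sub}{\subseteq}
\newcommand{\cat}{{}^\frown}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Perfectly meager sets without Lusin sets}
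\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 03E17, 03E35, 54E52}
\keywords{perfectly meager set, universally meager set, Baire property in the restricted sense, Marczewski's problem, Cicho\'n's diagram, Laver model}

\begin{abstract}
We prove that if all sets of reals of cardinality less than the continuum are meager, then some perfectly meager set is not universally meager. In terms of Cicho\'n's diagram this hypothesis is optimal. Under the same hypothesis, a Borel injection preserves perfectly meager sets exactly when it is $\sigma$-continuous.

We also show that Marczewski's problem on products of perfectly meager sets has a negative answer if $\covN=\cc$, if $\mathfrak b=\mathfrak s=\cc$, and in the Laver model. Consequently, among the standard models of set theory of the reals, only the Miller model gives a positive answer.
\end{abstract}

\maketitle

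\section{Introduction}\label{sec:1}

A subset $A$ of a Polish space is {\it perfectly meager} ($A\in\PM$) if $A\cap P$ is meager in $P$ for each perfect set $P$. It is {\it universally meager} ($A\in\UM$) if it contains no Borel one-to-one image of a non-meager subset of a perfect Polish space (for equivalent definitions see \cite{z}). Pol and Zakrzewski \cite{p-z} investigated a third class, $\PM_\sigma$, of {\it countably perfectly meager} sets. We have
$$\PM_\sigma\sub\UM\sub\PM,$$
and the two smaller classes are closed under products (see \cite{p-z}, \cite{z}). The first inclusion is proper whenever there is a universally meager set of cardinality $\cc=2^{\aleph_0}$ (\cite[Theorem 1.1]{p-z}) and whenever $\cc\le\aleph_2$ (\cite{w-z}).

The second inclusion is tied to two problems from the 1930s. Lusin \cite{lu} found a continuous injection of the irrationals which sends Lusin sets to perfectly meager sets. Assuming {\bf CH}, Sierpi\'nski \cite{si} obtained $\PM\ne\UM$ and solved a problem of Kuratowski by showing that $A\times\RR$ may fail to have the Baire property in the restricted sense although $A$ has it. Marczewski \cite{ma} asked whether the product of two perfectly meager sets is perfectly meager. Rec\l aw \cite{re} derived a negative answer from the existence of a Lusin set, and Pawlikowski \cite{pa} gave another proof, based on Lusin's function. On the other hand, Bartoszy\'nski \cite{b-2} proved that $\PM=\UM$ in the Miller model, where the answer to Marczewski's question is therefore positive (cf. also \cite{b-m}, \cite{e-p}).

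All earlier examples of sets in $\PM\setminus\UM$ that we know of start from a Lusin set, or from its analogue with ``countable'' replaced by ``of cardinality less than $\cc$''. No such sets exist in the random, Laver or Mathias models. Our main result shows that they are not needed. As usual, $\nonM$ is the least cardinality of a non-meager set of reals; for the other cardinal characteristics we refer to \cite{bl}.

\begin{theorem}\label{main}
If $\nonM=\cc$, then there are a non-meager set $X\sub\baire$ and a continuous injection $f:\baire\to\cantor$ such that $f(X)$ is perfectly meager. In particular, $\PM\neq\UM$.
\end{theorem}

By a theorem of Grzegorek \cite{g} there is a universally meager set of cardinality $\nonM$. Hence the single assumption $\nonM=\cc$ makes all three classes above distinct. Theorem \ref{main} also determines which cardinals of Cicho\'n's diagram give $\PM\ne\UM$ when they are equal to $\cc$: these are $\nonM$ and the cardinals below it, and no others (see Corollary \ref{cichon}).

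The classical constructions choose each new point outside the nowhere dense sets listed so far. This cannot be done when $\covM<\cc$, as those sets may cover the space. We choose each new point in infinitely many steps, offering at each step infinitely many candidates. The candidates are arranged so that a given perfect set rules out only a bounded number of them, and an eventually different real then makes the choices.

A two-dimensional version of this argument, together with a separate argument for the Laver model, applies to Marczewski's problem.

\begin{theorem}\label{product}
There is a perfectly meager set $A\sub\cantor$ whose square is not perfectly meager in each of the following cases:
\begin{enumerate}[{\rm (a)}]
\item $\covN=\cc$,
\item $\mathfrak b=\mathfrak s=\cc$,
\item in the Laver model.
\end{enumerate}
\end{theorem}

We have not been able to decide whether $\nonM=\cc$ alone suffices in Theorem \ref{product}.

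\medskip

Section \ref{sec:2} contains the combinatorial facts about perfect sets on which both theorems rest. They are proved in ZFC.

In Section \ref{sec:3} we prove Theorem \ref{main}. We apply it to Kuratowski's problem (Corollary \ref{kuratowski}) and to a description of the Borel injections that preserve $\PM$ (Theorem \ref{borel}).

Section \ref{sec:4} deals with products, and Section \ref{sec:5} contains comments on optimality, on the standard models and on what remains open.

\section{Perfect sets and chains}\label{sec:2}

We shall often use the following standard fact: $A\in\PM$ if and only if every dense-in-itself subset of $A$ is meager in itself. Thus being perfectly meager is a hereditary property of the topological space $A$, independent of the ambient Polish space. We also recall that $\nonM$ is the least cardinality of a non-meager set in every perfect Polish space.

\subsection{Two topologies}\label{sec:2-1}

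We identify subsets of $\NN$ with points of $\cantor$, and $n$ with $\{0,\dots,n-1\}$. Let $\QQ\sub\cantor$ consist of the finite sets, and let
$$S=(\cantor\times\NN)^{\NN},\qquad \Sigma=\QQ\times\NN,\qquad L=\Sigma^{\NN}\sub S.$$
The space $S$ is a zero-dimensional Polish space, so it embeds in $\cantor$. By $L_d$ we denote the set $L$ with the product of the {\it discrete} topologies on $\Sigma$. It is homeomorphic to $\baire$, and the inclusion $L_d\to S$ is continuous. This inclusion is a version of Lusin's function.

For $w\in\Sigma^n$ with $w(k)=(s_k,b_k)$ we write $|w|=n$ and put
\begin{align*}
[w]&=\{x\in S: x(k)=w(k)\text{ for all }k<n\},\\
V(w)&=\{x\in S: x(k)\in\{p\in\cantor: p\cap n=s_k\cap n\}\times\{b_k\}\text{ for all }k<n\}.
\end{align*}
The set $[w]$ is closed in $S$, and the sets $[w]\cap L$ form a base of $L_d$. The set $V(w)$ is clopen in $S$ and contains $[w]$. If $w\sub w'$, then $V(w')\sub V(w)$. For $x\in L$, the sets $V(x|n)$ form a neighbourhood base at $x$ in $S$.

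\begin{lemma}\label{test}
For each perfect set $P\sub S$ there are $I\sub\NN$ and sequences $w_i\in\Sigma^{<\NN}$, $i\in I$, with $|w_i|>i$, such that
\begin{enumerate}
\item if $x\in P\cap V(w_i)$, then $x(k)=w_i(k)$ for all $k\le i$,
\item the set of points of $P\cap L$ which extend only finitely many $w_i$ is meager in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
All interiors, closures and boundaries are taken in $P$. Let $R$ be the union of the boundaries of the closed sets $P\cap[w]$, $w\in\Sigma^{<\NN}$. It is meager in $P$. Let $O_0,O_1,\dots$ list a countable base of $P$, each set being repeated infinitely often, and let
$$I=\{i: (O_i\cap L)\setminus R\ne\emptyset\}.$$
Given $i\in I$, pick $x\in(O_i\cap L)\setminus R$. Then $x$ is an interior point of $P\cap[x|n]$ for every $n$. So there is $m>i$ with
$$P\cap V(x|m)\sub O_i\cap[x|(i+1)].$$
Let $w_i=x|m$. Then (1) holds, and the interior of $P\cap[w_i]$ is a non-empty subset of $O_i$.

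Let $W_n$ be the union of these interiors over $i\in I$, $i\ge n$. Every basic neighbourhood of a point of $(P\cap L)\setminus R$ is of the form $O_i$ with $i\in I$, $i\geq n$, so it meets $W_n$. Hence $(P\cap L)\setminus W_n$ is contained in the meager set $R\cup(\overline{W_n}\setminus W_n)$. Each point of $\bigcap_nW_n$ extends infinitely many $w_i$, which gives (2).
\end{proof}

For each perfect $P\sub S$ we fix such sequences $w_i$ and let
$$H(P)=\{x\in P\cap L: w_i\sub x\text{ for infinitely many }i\in I\}.$$
This is a Borel set, and
\begin{equation}\label{H}
(P\cap L)\setminus H(P)\ \text{ is meager in }P.
\end{equation}

\subsection{Chains}\label{sec:2-2}

Let $u\in\Sigma^k$. A {\it chain over $u$} is a sequence $v_0,v_1,\dots$ of proper extensions of $u$ in $\Sigma^{<\NN}$ such that
$$v_a(k)\ne v_{a'}(k)\quad\text{and}\quad[v_{a'}]\sub V(v_a)\qquad\text{whenever }a<a'.$$
Thus a later term is very close to an earlier one in $S$, while in $L_d$ they part right after $u$.

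Given a perfect set $P\sub S$, we call a proper extension $v$ of $u$ {\it $P$-critical over $u$} if at least one of the following holds:
\begin{enumerate}
\item[(C1)] $P\cap[v]\ne\emptyset$ and $w_i\sub v$ for some $i\in I$ with $i\ge k$,
\item[(C2)] $v(k)=w_i(k)$ for some $i\in I$ with $i<k<|w_i|$.
\end{enumerate}

The next lemma is the key to our constructions.

\begin{lemma}\label{few}
In a chain over $u$, at most $|u|+1$ terms are $P$-critical over $u$.
\end{lemma}

\begin{proof}
Let $k=|u|$. The values $v_a(k)$ are distinct, so at most $k$ terms satisfy (C2).

Suppose that both $v_a$ and $v_{a'}$ satisfy (C1), where $a<a'$. Take $i\ge k$ with $w_i\sub v_a$, and take $x\in P\cap[v_{a'}]$. Then $x\in V(v_a)\sub V(w_i)$, and Lemma \ref{test}(1) gives $x(k)=w_i(k)=v_a(k)$. But $x(k)=v_{a'}(k)\ne v_a(k)$, a contradiction.
\end{proof}

\begin{lemma}\label{critical}
Let $u_0\subsetneq u_1\subsetneq\dots$ be in $\Sigma^{<\NN}$ and let $x=\bigcup_ju_j$. If $x\in H(P)$, then $u_{j+1}$ is $P$-critical over $u_j$ for infinitely many $j$.
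\end{lemma}

\begin{proof}
Let $w_i\sub x$ with $i\ge|u_0|$, and let $j$ satisfy $|u_j|\le i<|u_{j+1}|$. If $|w_i|\le|u_{j+1}|$, then $u_{j+1}$ satisfies (C1) over $u_j$, since $x\in P\cap[u_{j+1}]$. Otherwise $u_{j+2}$ satisfies (C2) over $u_{j+1}$. There are infinitely many such $i$, and $j$ tends to infinity with $i$.
\end{proof}

\section{$\PM$ versus $\UM$}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to find a set $X\sub L$ which is non-meager in $L_d$ and perfectly meager in $S$. The proof has three parts.

\medskip

{\bf (A)} By a theorem of Bartoszy\'nski \cite{b-1}, for every family of fewer than $\nonM$ functions in $\baire$ there is a function which agrees with each of them at only finitely many places. We need the following well-known consequence.

\begin{enumerate}
\item[(1)] Let $h:\NN\to\NN\setminus\{0\}$, and let $\mathscr F$ be a family of fewer than $\nonM$ functions $F$ with $F(n)\sub\NN$ and $|F(n)|\le h(n)$. Then there is $e\in\baire$ such that for each $F\in\mathscr F$ we have $e(n)\notin F(n)$ for all but finitely many $n$.
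\end{enumerate}

Indeed, for each $n$ identify $\NN$ with $\NN^{h(n)}$, and write $F(n)\sub\{c^n_l:l<h(n)\}$. Put $f_F(n,l)=c^n_l(l)$ for $l<h(n)$. If $e'$ agrees with each $f_F$ at only finitely many pairs $(n,l)$, then $e(n)=(e'(n,l))_{l<h(n)}$ is as required.

\medskip

{\bf (B)} We show in ZFC that

\begin{enumerate}
\item[(2)] if $\PP$ is a family of fewer than $\nonM$ perfect subsets of $S$, then every dense $G_\delta$-set $C$ in $L_d$ contains a point outside $\bigcup_{P\in\PP}H(P)$.
\end{enumerate}

Write $C=\bigcap_nU_n$, where $U_0\supseteq U_1\supseteq\dots$ are dense and open in $L_d$. For each $u\in\Sigma^{<\NN}$ we define, by recursion on $a$,
$$v^u_a=u\cat(s_a,0)\cat p_a,\qquad s_a=\{|v^u_0|,\dots,|v^u_{a-1}|\}.$$
Here $p_a\in\Sigma^{<\NN}$ is chosen so that it properly extends all the earlier $p_{a'}$ and
$$[v^u_a]\cap L\sub U_{|u|}.$$
This is possible because $U_{|u|}$ is dense and open.

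The lengths $|v^u_a|$ increase strictly. So for $a<a'$ we have $s_a\ne s_{a'}$, while $s_{a'}$ and $s_a$ agree below $|v^u_a|$, and $p_a\sub p_{a'}$. Hence $v^u_0,v^u_1,\dots$ is a chain over $u$.

For $P\in\PP$ let
$$F_P(u)=\{a: v^u_a\text{ is $P$-critical over }u\}.$$
By Lemma \ref{few}, $|F_P(u)|\le|u|+1$. We apply (1) with the countable set $\Sigma^{<\NN}$ in place of $\NN$. This gives $e:\Sigma^{<\NN}\to\NN$ such that for each $P\in\PP$, $e(u)\notin F_P(u)$ for all but finitely many $u$. Let
$$u_0=\emptyset,\qquad u_{j+1}=v^{u_j}_{e(u_j)},\qquad x=\bigcup_ju_j.$$
Then $x\in U_{|u_j|}$ for every $j$, so $x\in C$. By Lemma \ref{critical}, $x\notin H(P)$ for each $P\in\PP$. This proves (2).

\medskip

{\bf (C)} Now assume that $\nonM=\cc$. Let $\{P_\alpha:\alpha<\cc\}$ list the perfect subsets of $S$, and let $\{C_\alpha:\alpha<\cc\}$ list the dense $G_\delta$-sets in $L_d$. Using (2), pick
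$$x_\alpha\in C_\alpha\setminus\bigcup_{\beta\le\alpha}H(P_\beta),$$
and let $X=\{x_\alpha:\alpha<\cc\}$. The set $X$ meets every $C_\alpha$, so it is not meager in $L_d$. On the other hand, for each $\beta$,
$$X\cap P_\beta\sub\{x_\alpha:\alpha<\beta\}\cup\big((P_\beta\cap L)\setminus H(P_\beta)\big).$$
The first set on the right has cardinality less than $\nonM$, and the second is meager in $P_\beta$ by (\ref{H}). Hence $X$ is perfectly meager in $S$.
\end{proof}

Recall that a set has the {\it Baire property in the restricted sense} if its trace on every perfect set has the Baire property there. Every perfectly meager set has this property. The usual argument now extends Sierpi\'nski's solution of Kuratowski's problem.

\begin{cor}\label{kuratowski}
If $\nonM=\cc$, then there is a perfectly meager set $A\sub\RR$ such that $A\times\RR$ does not have the Baire property in the restricted sense.
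\end{cor}

\begin{proof}
Take $X$ and $f$ from Theorem \ref{main}, regard $\cantor$ and $\baire$ as subspaces of $\RR$, and let $A=f(X)$. The set $X$ is non-meager and contains no Cantor set, so it lacks the Baire property in $\baire$. The set $G=\{(f(x),x):x\in\baire\}$ is a copy of $\baire$, hence a dense $G_\delta$-subset of the perfect set $\overline G$. The trace of $A\times\RR$ on $G$ corresponds to $X$. So the trace on $\overline G$ lacks the Baire property in $\overline G$.
\end{proof}

If $\PM=\UM$, then all Borel injections preserve perfectly meager sets. Under our hypothesis only the obvious ones do. A function is {\it $\sigma$-continuous} if its domain is a countable union of sets on each of which the function is continuous.

\begin{theorem}\label{borel}
Assume $\nonM=\cc$, and let $f:Y\to Z$ be a Borel injection between Polish spaces. The following are equivalent:
\begin{enumerate}
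\item $f(A)\in\PM$ for every perfectly meager $A\sub Y$.
\item $f$ is $\sigma$-continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$. Let $A=\bigcup_nA_n\in\PM$ with each $f|A_n$ continuous, and let $P\sub Z$ be perfect. The map $f^{-1}$ is Borel on the Borel set $f(Y)$. So it is continuous on $(f(Y)\cap P)\setminus R$ for some set $R$ meager in $P$. Then $(f(A_n)\cap P)\setminus R$ is homeomorphic to a subset of $A$. It is therefore perfectly meager, hence meager in $P$, and so is $f(A)\cap P$.

\smallskip

$(1)\Rightarrow(2)$. Let $J$ be Pawlikowski's function. This is the identity map from $(\omega+1)^{\NN}$ with the product of the order topologies onto the same set with the product of the discrete topologies. Suppose that $f$ is not $\sigma$-continuous. By Solecki's dichotomy \cite{so}, extended to all Borel functions in \cite{p-s}, there are topological embeddings $\varphi$ and $\psi$ with $f\circ\varphi=\psi\circ J$.

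For $p\sub\NN$ let $p^*\in(\omega+1)^{\NN}$ be the increasing enumeration of $p$, completed by the value $\omega$ if $p$ is finite. The map $p\mapsto p^*$ is an embedding of $\cantor$. Hence $(p_k,b_k)_k\mapsto(p_k^*,b_k)_k$ yields, after renumbering the coordinates, an embedding $\theta:S\to(\omega+1)^{\NN}$.

A finite set $s$ is determined by the first $|s|+1$ terms of $s^*$. Therefore $J\circ\theta$ is a topological embedding of $L_d$. Let $X\sub L$ be the set constructed in the proof of Theorem \ref{main}. Then $A=\varphi(\theta(X))$ is perfectly meager. Its image $f(A)=\psi(J(\theta(X)))$ is homeomorphic to a non-meager subset of $L_d$, so $f(A)\notin\PM$.
\end{proof}

\section{Products of perfectly meager sets}\label{sec:4}

As in \cite{re} and \cite{pa}, we look for a non-meager subset of a suitable subspace of the square, with both projections perfectly meager.

Let $\Gamma=\QQ\times\QQ$ with the discrete topology, and let $D=\Gamma^{\NN}$. For $u\in\Gamma^{<\NN}$ let $D_u$ be the basic open set of all extensions of $u$ in $D$. Define $\pi_0,\pi_1:\Gamma\to\Sigma$ by
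$$\pi_0(s,t)=(s,|t|),\qquad\pi_1(s,t)=(t,|s|),$$
where $|s|$ is the cardinality of $s$. We apply these maps coordinatewise to finite and infinite sequences. The sets of a fixed finite cardinality form a discrete subspace of $\cantor$. Consequently,
\begin{equation}\label{embedding}
(\pi_0,\pi_1):D\to S\times S\ \text{ is a topological embedding.}
\end{equation}

\begin{lemma}\label{criterion}
Assume $\nonM=\cc$. Suppose that to each perfect $P\sub S$ we have assigned a set $H'(P)\sub S$, with $(P\cap L)\setminus H'(P)$ meager in $P$. Suppose also that for each family $\PP$ of fewer than $\cc$ perfect sets, the set
$$\bigcup_{P\in\PP}\big(\pi_0^{-1}(H'(P))\cup\pi_1^{-1}(H'(P))\big)$$
is not comeager in $D$. Then some perfectly meager set in $\cantor$ has a square which is not perfectly meager.
\end{lemma}

\begin{proof}
List the perfect subsets of $S$ as $P_\alpha$, and the dense $G_\delta$-sets in $D$ as $C_\alpha$, $\alpha<\cc$. Pick $z_\alpha\in C_\alpha$ with $\pi_0(z_\alpha),\pi_1(z_\alpha)\notin H'(P_\beta)$ for all $\beta\le\alpha$. The set $Z=\{z_\alpha:\alpha<\cc\}$ is not meager in $D$. As in part (C) of the proof of Theorem \ref{main}, the set $A=\pi_0(Z)\cup\pi_1(Z)$ is perfectly meager. By (\ref{embedding}), $A\times A$ contains a homeomorphic copy of $Z$, so it is not perfectly meager.
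\end{proof}

\subsection{Two families of chains}\label{sec:4-1}

\begin{lemma}\label{grid}
Let $u\in\Gamma^{<\NN}$ and let $U$ be dense and open in $D$. There are proper extensions $v_{a,b}$ of $u$, for $a,b\in\NN$, with $D_{v_{a,b}}\sub U$, such that
\begin{enumerate}
\item for each $b$, the sequence $(\pi_0(v_{a,b}))_a$ is a chain over $\pi_0(u)$,
\item for each $a$, the sequence $(\pi_1(v_{a,b}))_b$ is a chain over $\pi_1(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the pairs $(a,b)$ so that $a+b$ does not decrease. Along this enumeration define
$$v_{a,b}=u\cat(s_{a,b},t_{a,b})\cat p_{a,b},$$
where
$$s_{a,b}=\{|v_{a',b}|:a'<a\},\qquad t_{a,b}=\{|v_{a,b'}|:b'<b\}.$$
The sequence $p_{a,b}$ is chosen so that it properly extends all those chosen before and $D_{v_{a,b}}\sub U$.

The lengths $|v_{a,b}|$ increase strictly along the enumeration, so $|s_{a,b}|=a$ and $|t_{a,b}|=b$. Thus the term of $\pi_0(v_{a,b})$ with index $|u|$ is $(s_{a,b},b)$. For $a<a'$ the sets $s_{a,b}$ and $s_{a',b}$ are distinct but agree below $|v_{a,b}|$, and $p_{a,b}\sub p_{a',b}$. This gives (1), and (2) is symmetric.
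\end{proof}

We now have to choose a row and a column, each of which avoids a small set depending on the other.

\begin{lemma}\label{mutual}
Let $h:\NN\to\NN\setminus\{0\}$, and let $\mathscr G$ be a family of functions $g$ on $\NN\times\NN$ with $g(n,m)\sub\NN$ and $|g(n,m)|\le h(n)$. If $|\mathscr G|<\covN$ or $|\mathscr G|<\min(\mathfrak b,\mathfrak s)$, then there are $e_0,e_1\in\baire$ such that for each $g\in\mathscr G$ and all but finitely many $n$,
$$e_0(n)\notin g(n,e_1(n))\quad\text{and}\quad e_1(n)\notin g(n,e_0(n)).$$
\end{lemma}

\begin{proof}
Let $|\mathscr G|<\covN$. Choose all the values $e_0(n),e_1(n)$ independently and uniformly below $2^nh(n)$. For a given $g$, the condition fails at $n$ with probability at most $2^{1-n}$. By the Borel--Cantelli lemma, each $g$ excludes only a null set of pairs $(e_0,e_1)$. These null sets do not cover the space.

\smallskip

Let $|\mathscr G|<\min(\mathfrak b,\mathfrak s)$. There is an infinite $B\sub\NN$ which is split by none of the sets $\{m:l\in g(n,m)\}$, where $g\in\mathscr G$ and $n,l\in\NN$. The set
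$$g^*(n)=\{l: l\in g(n,m)\text{ for all but finitely many }m\in B\}$$
has at most $h(n)$ elements. As $|\mathscr G|<\mathfrak b$, there is $e_0$ such that for each $g$ we have $e_0(n)\notin g^*(n)$ for almost all $n$. For such $n$, only finitely many $m\in B$ satisfy $e_0(n)\in g(n,m)$ or $m\in g(n,e_0(n))$. Using $|\mathscr G|<\mathfrak b$ again, we find $e_1:\NN\to B$ which, for each $g$, eventually exceeds all these $m$.
\end{proof}

\begin{proposition}\label{two}
Let $\PP$ be a family of perfect subsets of $S$ with $|\PP|<\covN$ or $|\PP|<\min(\mathfrak b,\mathfrak s)$. Then the set
$$W=\bigcup_{P\in\PP}\big(\pi_0^{-1}(H(P))\cup\pi_1^{-1}(H(P))\big)$$
is comeager in no non-empty open subset of $D$. In particular, for each $P$ the Borel sets $\pi_0^{-1}(H(P))$ and $\pi_1^{-1}(H(P))$ are meager in $D$.
\end{proposition}

\begin{proof}
Let $u_0\in\Gamma^{<\NN}$, and let $U_0\supseteq U_1\supseteq\dots$ be dense and open in $D$. For each $u$ let $v^u_{a,b}$ be given by Lemma \ref{grid} for $u$ and $U_{|u|}$. For $P\in\PP$ put
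\begin{align*}
g_P(u,m)={}&\{a:\pi_0(v^u_{a,m})\text{ is $P$-critical over }\pi_0(u)\}\\
&\cup\{b:\pi_1(v^u_{m,b})\text{ is $P$-critical over }\pi_1(u)\}.
\end{align*}
By Lemma \ref{few}, $|g_P(u,m)|\le2|u|+2$. Let $e_0,e_1:\Gamma^{<\NN}\to\NN$ be given by Lemma \ref{mutual} for the functions $g_P$. Put
$$u_{j+1}=v^{u_j}_{e_0(u_j),\,e_1(u_j)},\qquad z=\bigcup_ju_j.$$
Then $z\in D_{u_0}\cap\bigcap_nU_n$. For $P\in\PP$ and $\varepsilon\in\{0,1\}$, the sequence $\pi_\varepsilon(u_{j+1})$ is $P$-critical over $\pi_\varepsilon(u_j)$ for only finitely many $j$. By Lemma \ref{critical}, $z\notin W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}, cases {\rm (a)} and {\rm (b)}]
In both cases $\nonM=\cc$, since $\covN,\mathfrak b\le\nonM$. By (\ref{H}) and Proposition \ref{two}, Lemma \ref{criterion} applies with $H'(P)=H(P)$.
\end{proof}

\subsection{The Laver model}\label{sec:4-2}

Here $\covN=\mathfrak s=\aleph_1<\mathfrak b=\cc=\aleph_2$, and we shall instead shrink the sets $H(P)$.

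Let $V_\alpha$, $\alpha\le\omega_2$, be the models along the countable support iteration of Laver forcing over a model of {\bf CH}. Let $\ell_\alpha\in V_{\alpha+1}$ be the Laver real over $V_\alpha$. We use three standard facts (see \cite{la}).

\begin{enumerate}
\item[(L1)] If $\gamma\le\omega_2$ has uncountable cofinality, then each real of $V_\gamma$ belongs to some $V_\alpha$ with $\alpha<\gamma$.
\item[(L2)] If a function in $V_\gamma$ assigns a finite set of integers to each $s\in\NN^{<\NN}$, then for almost all $j$ the value $\ell_\gamma(j)$ is outside the set assigned to $\ell_\gamma|j$. In particular, $\ell_\gamma$ dominates $V_\gamma\cap\baire$.
\item[(L3)] (\cite[Lemma 14]{la}.) Let $p$ be a condition and $\dot x$ a name for a point of $[0,1]$. There are $p'\le p$ and finite sets $F_s\sub[0,1]$, for the nodes $s$ of the tree $p'(0)$ extending its stem, with the following property. For each such $s$ and each $\delta>0$, for all but finitely many immediate successors $t$ of $s$, the condition obtained from $p'$ by restricting $p'(0)$ to $t$ forces $\operatorname{dist}(\dot x,F_s)<\delta$.
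\end{enumerate}

The part of the iteration beyond $\gamma$ is again the Laver iteration over $V_\gamma$, so (L3) may be applied in each $V_\gamma$. For a related use of (L3), see Repov\v s and Zdomskyy \cite{r-z}.

Let $\rho$ be the usual ultrametric on $\cantor$, so that $\rho(x,x')\le2^{-m}$ means $x|m=x'|m$. Let $K$ be the set of all sequences $y=(y_n)_{n\le\omega}$ in $\cantor$ with $y_n|n=y_\omega|n$ for $n<\omega$. With the metric $d(y,y')=\sup_n\rho(y_n,y'_n)$, it is a compact ultrametric space. The range $\ran y$ of $y\in K$ is a countable compact set.

\begin{lemma}\label{balls}
In the Laver model one can assign to each perfect $P\sub\cantor$ clopen sets $B^P_0,B^P_1,\dots$ in $\cantor$ so that
\begin{enumerate}
\item $P\cap\limsup_iB^P_i$ is comeager in $P$,
\item for each $y\in K$, for all but countably many $P$, the set $\ran y$ meets only finitely many $B^P_i$.
\end{enumerate}
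\end{lemma}

\begin{proof}
Fix an injection $P\mapsto\beta(P)<\omega_2$ such that $P$ is coded in $V_{\beta(P)}$. Given $P$, let $\beta=\beta(P)$. In $V_{\beta+1}$ choose a sequence $(q_i)$ of points of $P\setminus V_\beta$ which is dense in $P$. In $V_{\beta+2}$ choose a strictly increasing $r\in\baire$ which dominates $V_{\beta+1}\cap\baire$. Put
$$B^P_i=\{x\in\cantor: x|r(i)=q_i|r(i)\}.$$
Clearly (1) holds. Moreover,

\begin{enumerate}
\item[(3)] each countable compact set $E\sub\cantor$ coded in $V_\beta$ meets only finitely many $B^P_i$.
\end{enumerate}

Indeed, such a set has no new points, so $q_i\notin E$ for all $i$. The function sending $i$ to the least $m$ such that no point of $E$ extends $q_i|m$ lies in $V_{\beta+1}$, so it is dominated by $r$.

\smallskip

To prove (2), fix $y\in K$. For each $\gamma<\omega_2$ we embed $K$ in $[0,1]$ and apply (L3) in $V_\gamma$. By density, $V_\gamma$ contains the following data:
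\begin{itemize}
\item a Laver tree having $\ell_\gamma$ as a branch,
\item non-empty finite sets $F_s\sub K$ for its nodes $s$ extending the stem,
\item integers $m(t)\geq 0$ for the immediate successors $t$ of each such $s$, tending to infinity as $t$ runs through these successors,
\end{itemize}
such that for all $j$ not less than the length of the stem,

\begin{enumerate}
\item[(4)] $d(y,F_{\ell_\gamma|j})\le2^{-m(\ell_\gamma|(j+1))}$.
\end{enumerate}

(Discard the points of $F_s$ outside $K$. Let $m(t)$ be the largest $m$, not exceeding the last term of $t$, for which the condition restricted to $t$ forces $d(y,F_s)\le2^{-m}$.) If $\gamma$ has cofinality $\omega_1$, then by (L1) these data belong to $V_{\varphi(\gamma)}$ for some $\varphi(\gamma)<\gamma$.

Let $y\in V_\alpha$ with $\alpha<\omega_2$. Let $M$ be a countable elementary submodel of a large $H(\chi)$ with $\alpha,\varphi\in M$. It is enough to show that if $\beta=\beta(P)\notin M$, then $\ran y$ meets only finitely many of the sets $B_i=B_i^P$.

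If $\beta\ge\alpha$, this follows from (3). Otherwise let $\gamma\le\alpha$ be the least ordinal in $M$ above $\beta$. By elementarity, $\gamma$ has cofinality $\omega_1$ and $\varphi(\gamma)\in M\cap\gamma$, whence $\varphi(\gamma)<\beta$. So the data chosen for $\gamma$ lie in $V_\beta$, whereas the sequence $(B_i)$ lies in $V_\gamma$.

For an immediate successor $t$ of $s$ let
$$F'_t=\{f\in F_t: d(f,F_s)\le2^{-m(t)}\}.$$
Since $m(t)$ tends to infinity, $F_s\cup\bigcup_tF'_t$ is a countable compact subset of $K$. Hence the union $E_s$ of the ranges of its elements is a countable compact subset of $\cantor$, coded in $V_\beta$. By (3), there is a least $i(s)$ with $B_i\cap E_s=\emptyset$ for all $i\ge i(s)$. The function $s\mapsto i(s)$ belongs to $V_\gamma$.

Write $s_j=\ell_\gamma|j$ and $m_j=m(s_j)$. By (L2), for all large $j$,
$$m_{j+1}>\max\big(m_j,\,r(i(s_j))\big).$$
For each sufficiently large $i$ we can thus find such a $j$ with $m_{j+1}<r(i)\le m_{j+2}$. Then $i>i(s_j)$, so $B_i\cap E_{s_j}=\emptyset$.

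By (4), there is $f\in F_{s_{j+1}}$ with $d(y,f)\le2^{-m_{j+2}}$, and also $d(y,F_{s_j})\le2^{-m_{j+1}}$. As $d$ is an ultrametric, $f\in F'_{s_{j+1}}$. Hence $\ran f\sub E_{s_j}$, and $\ran f$ misses $B_i$. Finally, $d(y,f)\le2^{-r(i)}$, so $\ran y$ misses $B_i$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}, case {\rm (c)}]
Regard $S$ as a subspace of $\cantor$. For a perfect $P\sub S$ let $B^P_i$ be the sets assigned by Lemma \ref{balls} to the closure of $P$ in $\cantor$. Put
$$H'(P)=H(P)\cap\limsup_iB^P_i.$$
By (\ref{H}) and Lemma \ref{balls}(1), $(P\cap L)\setminus H'(P)$ is meager in $P$. Let $\PP$ be a family of fewer than $\cc$ perfect sets, and let $C$ be a dense $G_\delta$-set in $D$. By Lemma \ref{criterion}, it suffices to find $z\in C$ with $\pi_0(z),\pi_1(z)\notin H'(P)$ for all $P\in\PP$.

\smallskip

Fix points $z_u\in D_u$ for $u\in\Gamma^{<\NN}$. For each $u$, each dense open $U\sub D$ and each $n$, choose a proper extension $u[U,n]$ of $u$ such that $D_{u[U,n]}\sub U$ and
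$$\rho\big(\pi_\varepsilon(z_{u[U,n]}),\pi_\varepsilon(z_u)\big)\le2^{-n}\qquad\text{for }\varepsilon=0,1.$$
This is possible by continuity: extend a long enough initial segment of $z_u$. For fixed $u$, $U$ and $\varepsilon$, the points $\pi_\varepsilon(z_{u[U,n]})$, $n\in\NN$, together with their limit $\pi_\varepsilon(z_u)$, form an element of $K$. Let $\PP(U)$ be the countable set of those $P$ which are exceptional in Lemma \ref{balls}(2) for one of these elements, as $u$ and $\varepsilon$ vary.

By Proposition \ref{two}, for each $P$ there is a countable family $\UU(P)$ of dense open sets in $D$ whose intersection misses $\pi_0^{-1}(H(P))\cup\pi_1^{-1}(H(P))$. Closing off in countably many steps, we obtain dense open sets $U_0,U_1,\dots$ with $\bigcap_jU_j\sub C$ such that
$$\UU(P)\sub\{U_j:j\in\NN\}\quad\text{for every }P\in\PP_0=\bigcup_j\PP(U_j).$$

Let $P\in\PP\setminus\PP_0$. For given $u$, $j$ and $\varepsilon$, only finitely many of the clopen sets $B^P_i$ meet the convergent sequence $(\pi_\varepsilon(z_{u[U_j,n]}))_n$ or contain its limit. Each of them that omits the limit contains only finitely many terms. So there is $N_P(u,j)$ such that for all $n\ge N_P(u,j)$, all $i$ and $\varepsilon=0,1$,
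\begin{equation}\label{back}
\pi_\varepsilon(z_{u[U_j,n]})\in B^P_i\ \Longrightarrow\ \pi_\varepsilon(z_u)\in B^P_i.
\end{equation}
Since $\mathfrak b=\cc$, there is a function $N$ which exceeds each $N_P$ at all but finitely many pairs $(u,j)$. Let
$$u_0=\emptyset,\qquad u_{j+1}=u_j[U_j,N(u_j,j)],\qquad z=\bigcup_ju_j.$$
Then $z\in\bigcap_jU_j$. Hence $z\in C$, and $\pi_\varepsilon(z)\notin H(P)$ for $P\in\PP_0$.

Let $P\in\PP\setminus\PP_0$, and let $j_0$ be such that $N(u_j,j)\ge N_P(u_j,j)$ for all $j\ge j_0$. If $\pi_\varepsilon(z)\in B^P_i$, then $\pi_\varepsilon(z_{u_j})\in B^P_i$ for all large $j$, because $z_{u_j}\to z$. Going down by (\ref{back}), we get $\pi_\varepsilon(z_{u_{j_0}})\in B^P_i$. This holds for only finitely many $i$. Thus $\pi_\varepsilon(z)\notin H'(P)$, and the proof is complete.
\end{proof}

\section{Comments}\label{sec:5}

\subsection{Cicho\'n's diagram}\label{sec:5-1}

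Bartoszy\'nski \cite{b-2} derived $\PM=\UM$ from the following principle: each non-meager subset of $\baire$ is non-meager in some compact perfect set. Burke and Miller \cite[Sections 3 and 4]{b-m} forced this principle by a finite support iteration of length $\omega_2$. Such an iteration adds Cohen reals cofinally often, so their model satisfies $\covM=\cc=\aleph_2$.

Each cardinal of Cicho\'n's diagram is provably at most $\nonM$ or provably at least $\covM$. Together with Theorem \ref{main} this gives the first part of the next result.

\begin{cor}\label{cichon}\hfill\null
\begin{enumerate}
\item Let $\mathfrak x$ be one of the ten cardinals of Cicho\'n's diagram. Then ZFC proves that $\mathfrak x=\cc$ implies $\PM\ne\UM$ if and only if $\mathfrak x$ is one of $\mathrm{add}(\mathcal N)$, $\covN$, $\mathrm{add}(\mathcal M)$, $\mathfrak b$, $\nonM$ (provided that ZFC is consistent).
\item If $\cc\le\aleph_2$ and $\PM=\UM$, then $\nonM=\aleph_1<\mathfrak d$.
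\end{enumerate}
\end{cor}

For (2), Theorem \ref{main} gives $\nonM=\aleph_1$. If also $\mathfrak d=\aleph_1$, then $\mathrm{cof}(\mathcal M)=\max(\mathfrak d,\nonM)=\aleph_1$. In that case there is a Lusin set, and $\PM\ne\UM$.

\subsection{The standard models}\label{sec:5-2}

The Cohen and Sacks models contain Lusin sets, so Rec\l aw's theorem \cite{re} applies to them. In the Hechler model, and under Martin's Axiom, we have $\covM=\nonM=\cc$, and the classical argument still works; this can also be read off from Lemma \ref{criterion} and the last sentence of Proposition \ref{two}. Theorem \ref{product} covers the random, Mathias and Laver models, by (a), (b) and (c) respectively. Combining this with \cite{b-2}, we obtain the following.

\begin{cor}
Among the Cohen, random, Sacks, Hechler, Laver, Mathias and Miller models (cf. \cite[Section 11]{bl}), the Miller model is the only one in which $\PM$ is closed under products, and the only one in which $\PM=\UM$.
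\end{cor}

\begin{remark}
Laczkovich asked for a non-meager set which is meager in every nowhere dense perfect set; by \cite{b-m}, ZFC does not provide one. Such a set exists in the Laver model. To see this, repeat the proofs of Lemma \ref{criterion} and Theorem \ref{product}(c) with $\cantor$ in place of $D$, $L$ and $S$, with the identity in place of $\pi_0$ and $\pi_1$, and with $H(P)=P$, letting $P$ range over the nowhere dense perfect sets.
\end{remark}

\subsection{Open questions}\label{sec:5-3}

Does $\nonM=\cc$, or at least $\mathfrak b=\cc$, imply that $\PM$ is not closed under products? By Theorem \ref{main}, a negative answer would give a model in which Marczewski's question has a positive answer although $\PM\ne\UM$. We do not know of any such model.

Can the hypothesis of Theorem \ref{main} be weakened to $\mathfrak d\le\nonM$? By Corollary \ref{cichon}(2), this is so when $\cc\le\aleph_2$.

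\end{document}
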